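\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Partial gradient regularity by a single blow-up]{Partial gradient regularity for parabolic systems with degenerate diffusion by a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"auerlein's theorem that weak solutions of
\[
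\partial_t u-\Div a(z,u,Du)=0
\]
have a H\"older continuous gradient on an open set of full measure, if $a$ has $p$-growth with $p>\max\{1,\frac{2n}{n+2}\}$, is H\"older continuous in $(z,u)$, and is asymptotic to the $p$-Laplacian at zero gradient. His description of the singular set is recovered as well. The proof iterates one improvement-of-flatness lemma. It needs no caloric approximation lemma and no switching between a degenerate and a non-degenerate regime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the interior regularity of weak solutions $u:\Omega_T\to\R^N$ of
\begin{equation}\label{Sys}
\partial_t u-\Div a(z,u,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open and $n,N\ge1$. The vector field $a(z,u,\xi)$ has $p$-growth, is H\"older continuous in $(z,u)$, and approaches a multiple of $|\xi|^{p-2}\xi$ as $\xi\to0$. Away from $\xi=0$ it has no special structure. B\"auerlein \cite{Ba} proved that $Du$ is H\"older continuous outside a relatively closed null set. Our purpose is to give a much simpler proof of this result.

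Let us recall the background. For stationary problems of $p$-Laplace type the gradient is H\"older continuous everywhere, by Ural'tseva \cite{Ur} and Uhlenbeck \cite{Uh}. The parabolic counterpart is due to DiBenedetto and Friedman \cite{DF1,DF2}, whose method of intrinsic cylinders is presented in \cite{DB}. General systems can have singular solutions, see the survey \cite{Mi}, so only partial regularity can be expected. In the degenerate stationary case it was obtained by Duzaar and Mingione \cite{DM1}. Non-degenerate parabolic systems were treated by $\mathcal A$-caloric approximation in \cite{DM2,DMS,Sch}. B\"ogelein, Duzaar and Mingione \cite{BDM} settled the degenerate parabolic case for $a=a(\xi)$. Ok, Scilla and Stroffolini \cite{OSS} extended their result to Orlicz growth, with a proof that covers $p<2$ and $p>2$ together. Dependence on $(z,u)$ was added in \cite{Ba}.

The proofs in \cite{BDM,OSS,Ba} have a common design. They establish two decay estimates, one by $\mathcal A$-caloric approximation and one by $p$-caloric approximation, where the latter rests on parabolic Lipschitz truncation \cite{BDM,DSSV}. The two are then joined by an iteration that tracks the scale at which the regime changes. Here all this is replaced by one compactness argument and a geometric series. No truncation or higher integrability is involved, and no statement from \cite{BDM,OSS,Ba} is used. Apart from textbook facts, our only input is the theorem of DiBenedetto and Friedman on the model $p$-Laplace system. The earlier proofs rely on it too, and we need it only in qualitative form.

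Several of our devices are known. Blow-up proofs of partial regularity go back to Giusti and Miranda \cite{GM} and, for parabolic systems, to Giaquinta and Giusti \cite{GG}. Excess functionals with two powers are used in \cite{Ev,DMS}, and the function $g_\tau$ below is a normalized shifted function in the sense of \cite{DE}. The nonlinear limit is identified by Minty's method \cite{Min}. For scalar equations, Amaral, da Silva, Ricarte and Teymurazyan \cite{ASRT} scale time according to $|Du(z_0)|+\varrho^\alpha$. Closest to our Lemma \ref{LemImp} is the improvement of flatness of Miao and Xiao \cite[Section 5]{MX} for the planar orthotropic $p$-Laplace equation, which follows Evans and Savin \cite{ES}. There, too, the geometry depends on both slope and flatness, and the next radius is chosen after passing to the limit. What we add is that a scheme of this kind, with an integral excess, covers both regimes of \eqref{Sys} at once.

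\section{Assumptions and results}\label{SAs}

We fix $p>\max\{1,\frac{2n}{n+2}\}$, $0<\nu\le L$ and $\beta\in(0,1)$. The vector field $a:\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ is of class $C^1$ with respect to $\xi\neq0$, and it obeys the \textbf{growth and ellipticity conditions}
\begin{equation}\label{A1}
|a(z,u,\xi)|\le L|\xi|^{p-1},\qquad
D_\xi a(z,u,\xi)\zeta\cdot\zeta\ge\nu|\xi|^{p-2}|\zeta|^2,
\end{equation}
the second one for $\xi\ne0$. For every $M>0$ there are a number $\kappa_M$ and a non-decreasing function $\omega_M$ with $\omega_M(0+)=0$ such that, for $0<|\xi_1|,|\xi_2|\le M$,
\begin{align}
|D_\xi a(z,u,\xi_1)|&\le L\kappa_M|\xi_1|^{p-2},\label{A2}\\
|D_\xi a(z,u,\xi_1)-D_\xi a(z,u,\xi_2)|&\le L\,\omega_M\Big(\tfrac{|\xi_1-\xi_2|^2}{|\xi_1|^2+|\xi_2|^2}\Big)
\begin{cases}
(|\xi_1|^2+|\xi_2|^2)^{\frac{p-2}2},&p\ge2,\\
(|\xi_1|^{-2}+|\xi_2|^{-2})^{\frac{2-p}2},&p<2.
\end{cases}\label{A3}
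\end{align}
In the variables $z=(x,t)$ and $u$ we require the \textbf{H\"older condition}
\begin{equation}\label{A4}
|a(z,u,\xi)-a(z_0,u_0,\xi)|\le L\min\big\{(|x-x_0|^2+|t-t_0|)^{\frac\beta2}+|u-u_0|^\beta,1\big\}|\xi|^{p-1}.
\end{equation}
Finally, $a$ has \textbf{$p$-Laplace behavior at the origin}: there is a H\"older continuous function $\tilde a:\Omega_T\times\R^N\to[\nu,L]$, and for every $\delta>0$ a number $\eta(\delta)>0$, such that
\begin{equation}\label{A5}
\big|a(z,u,\xi)-\tilde a(z,u)|\xi|^{p-2}\xi\big|\le\delta|\xi|^{p-1}\qquad\text{if }|\xi|\le\eta(\delta).
\end{equation}
A weak solution is a map $u\in L^p(0,T;W^{1,p}(\Omega,\R^N))$ that solves \eqref{Sys} in the sense of distributions.

\begin{remark}
These are the hypotheses of \cite{Ba}. Condition \eqref{A5} is first written there as a limit, and then recorded and used in the form above; see also Remark \ref{RemPt}. All conditions except \eqref{A4} may be imposed for almost every $z$ only, since they then hold for every $z$. Indeed, if admissible points $z_i$ tend to $z$, then $a(z_i,u,\cdot)\to a(z,u,\cdot)$ by \eqref{A4}. By \eqref{A2}, \eqref{A3} and the Arzel\`a--Ascoli theorem, this convergence holds in $C^1_\loc(\R^{Nn}\setminus\{0\})$.
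\end{remark}

\begin{Theo}[Partial regularity]\label{Theo1}
There is $\alpha=\alpha(n,N,p,\beta)\in(0,\beta)$ with the following property. If \eqref{A1}--\eqref{A5} hold and $u$ is a weak solution of \eqref{Sys}, then there is an open set $Q_0\subset\Omega_T$ with
\[
Du\in C^{\alpha,\alpha/2}_\loc(Q_0,\R^{Nn})\qquad\text{and}\qquad|\Omega_T\setminus Q_0|=0.
\]
\end{Theo}

To describe the singular set, write $Q_\varrho(z_0)=B_\varrho(x_0)\times(t_0-\varrho^2,t_0+\varrho^2)$, let $(Du)_{z_0;\varrho}$ be the mean of $Du$ over this cylinder, and put
\[
\Phi_1(u;z_0,\varrho)=\fint_{Q_\varrho(z_0)}\big(|(Du)_{z_0;\varrho}|^2+|Du-(Du)_{z_0;\varrho}|^2\big)^{\frac{p-2}2}|Du-(Du)_{z_0;\varrho}|^2\,dz.
\]

\begin{Theo}[The singular set]\label{Theo2}
In Theorem \ref{Theo1} one has $\Omega_T\setminus Q_0\subset\Sigma_1\cup\Sigma_2$, where
\[
\Sigma_1=\Big\{z_0\in\Omega_T:\liminf_{\varrho\downarrow0}\Phi_1(u;z_0,\varrho)>0\Big\},\qquad
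\Sigma_2=\Big\{z_0\in\Omega_T:\limsup_{\varrho\downarrow0}|(Du)_{z_0;\varrho}|=\infty\Big\}.
\]
\end{Theo}

\begin{remark}
These are Theorems 1 and 2 of \cite{Ba}, with three small gains. The value $p=2$ is included, continuity of $u$ in time is not assumed, and the exponent, given in \eqref{alpha}, does not depend on $\nu$, $L$ or $\kappa_M$.
\end{remark}

\subsection{Strategy of proof}

We call $u$ \emph{$\eps$-flat with slope $A$} at radius $\varrho$ if, in an integral sense, it lies within $\eps\varrho$ of an affine map with gradient $A$ on the intrinsic cylinder with parameter
\[
\lambda=|A|+\eps.
\]
We also ask that $\varrho^\gamma\le\eps$ for a small fixed $\gamma$, which makes the dependence on $(z,u)$ negligible. The main lemma says that, for small $\eps$, being $\eps$-flat at radius $\varrho$ implies being $\vartheta^\gamma\eps$-flat at radius $\vartheta\varrho$, for \emph{some} $\vartheta$ in a fixed compact subinterval of $(0,1)$.

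To prove it we blow up a sequence of counterexamples. The limit solves a linear system if $\eps/\lambda\to0$, and a shifted $p$-Laplace system otherwise. The rescaled maps are exact solutions of monotone systems, so the energy identity suffices to identify the nonlinear limit. This is why truncation is not needed.

In both cases the limit has a H\"older continuous gradient, and we choose $\vartheta$ only after the limit is known. Hence no estimate has to be uniform over the possible limit systems, and the two cases never enter the iteration. As the gain $\vartheta^\gamma$ is tied to the radius, the freedom in $\vartheta$ does not affect the H\"older exponent.

\subsection{Plan of the paper}

Section \ref{SNot} collects elementary inequalities and the results we quote. In Section \ref{SCacc} we define flatness and prove a Caccioppoli and a Poincar\'e inequality. The blow-up is carried out in Section \ref{SBlow}, and the theorems are proved in Section \ref{SMain}.

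\section{Notation and preliminaries}\label{SNot}

\subsection{Notation}

We put
\[
m=\min\{2,p\},\qquad q=\max\{2,p\},
\]
and write $p',q'$ for the conjugate exponents. Intrinsic cylinders are denoted by
\[
Q^{(\lambda)}_\varrho(z_0)=B_\varrho(x_0)\times(t_0-\lambda^{2-p}\varrho^2,t_0+\lambda^{2-p}\varrho^2).
\]
The center is omitted if it is the origin, and $(f)_E$ is the mean of $f$ over $E$. Throughout, $M\ge1$ is a bound for slopes. Unless stated otherwise, the positive constants $c,C$ depend only on $n,N,p,\nu,L,\beta,M$ and $\kappa_{2M}$.

\subsection{Elementary inequalities}

For $\tau\in(0,1]$ and $s>0$ let
\[
g_\tau(s)=(1-\tau+\tau s)^{p-2}s,\qquad G_\tau(s)=s\,g_\tau(s),\qquad g_\tau(0)=G_\tau(0)=0.
\]
Replacing $s$ by $Rs$ with $R\ge1$ multiplies $1-\tau+\tau s$ by a factor in $[1,R]$. Therefore
\begin{equation}\label{g1}
R^{m-1}g_\tau(s)\le g_\tau(Rs)\le R^{q-1}g_\tau(s)\qquad\text{for }R\ge1.
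\end{equation}
So $g_\tau$ is increasing, and $g_\tau(1)=1$ gives $s^{m-1}\le g_\tau(s)\le s^{q-1}$ for $s\ge1$. These bounds, together with $\tau s\le1-\tau+\tau s\le1+\tau s$ when $p>2$, yield
\begin{align}
s^m+\tau^{q-2}s^p+g_\tau(s)^{q'}&\le3\big(1+G_\tau(s)\big)&&\text{for }s\ge0,\label{g2}\\
G_\tau(s)&\le C(s^2+\tau^{q-2}s^q)&&\text{for }s\ge1.\label{g3}
\end{align}
We also note that
\begin{equation}\label{g4}
s^p\le\delta^p+C\delta^{p-q}(|A|+s)^{p-2}s^2\qquad\text{for }s\ge0,\ |A|\le M,\ 0<\delta\le1.
\end{equation}
This is clear if $p\ge2$ or $s\le\delta$. Otherwise use $|A|+s\le(M+1)s/\delta$.

\subsection{Consequences of the structure conditions}

For all $z,u,A,\xi$ we have
\begin{align}
\big(a(z,u,A+\xi)-a(z,u,A)\big)\cdot\xi&\ge c(|A|+|\xi|)^{p-2}|\xi|^2,\label{S1}\\
|a(z,u,A+\xi)-a(z,u,A)|&\le C(|A|+|\xi|)^{p-2}|\xi|\qquad\text{if }|A|\le M.\label{S2}
\end{align}
Indeed, $s\mapsto a(z,u,A+s\xi)$ is absolutely continuous on $[0,1]$ by \eqref{A1} and \eqref{A2}. Thus \eqref{S1} follows from ellipticity and the standard bound $\int_0^1|A+s\xi|^{p-2}ds\ge c(p)(|A|+|\xi|)^{p-2}$. Inequality \eqref{S2} follows from \eqref{A2} if $|\xi|<|A|/2$, and from the growth bound in \eqref{A1} otherwise.

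\subsection{Standard tools}

Let $Q=B\times I$, where $B$ is a ball and $I$ a bounded interval.

\begin{Lem}[Energy identity]\label{LemEn}
Let $w\in L^p(I;W^{1,p}(B))$ and $F\in L^{p'}(Q)$ satisfy $\partial_tw=\Div F$. Then $w\in C(\overline I;L^2_\loc(B))$. If $\phi\in C^1(\overline Q)$ vanishes near $\partial B\times\overline I$, then $\int_B\phi|w|^2dx$ is absolutely continuous in $t$, and
\[
\frac{d}{dt}\int_B\tfrac12\phi|w|^2\,dx+\int_B\phi F\cdot Dw\,dx=\int_B\tfrac12\partial_t\phi\,|w|^2-F\cdot(w\otimes D\phi)\,dx.
\]
\end{Lem}

This is Lions' product rule \cite[Chapter III, Proposition 1.2]{Sh} for the triple $W^{1,p}_0\subset L^2\subset W^{-1,p'}$, which is available as $p>\frac{2n}{n+2}$. One applies it first to $\chi w$, where $\chi=\chi(x)$ is a cut-off function equal to $1$ on the support of $\phi$, and then to the pair $\chi w,\phi w$.

\begin{Lem}[Compactness]\label{LemCo}
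Let $s>\max\{1,\frac{2n}{n+2}\}$ and $\partial_tw_k=\Div F_k$ in $Q$. If $w_k$, $Dw_k$ and $F_k$ are bounded in $L^\infty(I;L^2(B))$, $L^s(Q)$ and $L^1(Q)$, respectively, then a subsequence of $w_k$ converges in $L^{\max\{2,s\}}(Q)$.
\end{Lem}

\begin{proof}
The sequence is bounded in $L^s(I;W^{1,s}(B))$, hence precompact in $L^s(Q)$ by the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}. By the Gagliardo--Nirenberg inequality it is bounded in $L^{s(n+2)/n}(Q)$, and $s(n+2)/n>\max\{2,s\}$.
\end{proof}

The next statement is the criterion of Campanato and Da Prato \cite{DP}.

\begin{Lem}\label{LemCa}
Let $U\subset\Omega_T$ be open, $f\in L^1_\loc(\Omega_T)$, $\alpha\in(0,1)$ and $r_0>0$. If $r^{-\alpha}\inf_A\fint_{Q_r(z)}|f-A|$ is bounded for $z\in U$ and $0<r\le r_0$, then $f$ has a representative in $C^{\alpha,\alpha/2}_\loc(U)$.
\end{Lem}

\subsection{Regularity theory for the model systems}

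\begin{Lem}\label{LemDF}
\textup{(i)} If $\mathcal A$ is a constant linear map with $\mathcal A\xi\cdot\xi\ge\nu|\xi|^2$, then every distributional solution $h\in L^2(Q)$ of $\partial_th=\Div(\mathcal ADh)$ is smooth in $Q$.

\textup{(ii)} There is $\alpha_0=\alpha_0(n,N,p)\in(0,1)$ such that every weak solution $h\in C(I;L^2_\loc(B))\cap L^p(I;W^{1,p}(B))$ of $\partial_th=\Lambda\Div(|Dh|^{p-2}Dh)$, with a constant $\Lambda>0$, satisfies $Dh\in C^{\alpha_0,\alpha_0/2}_\loc(Q)$.
\end{Lem}

Part (i) is classical; apply the interior estimates of \cite{Ca} to mollifications of $h$. Part (ii) is the theorem of DiBenedetto and Friedman, see \cite[Chapter VIII, Section 5, and Chapter IX, Theorem 1.1]{DB}. A dilation of time removes $\Lambda$. We now fix the exponents
\begin{equation}\label{sigma}
\sigma=(m-1)\min\{\alpha_0,\beta\},\qquad\gamma=\sigma/q.
\end{equation}

\section{Caccioppoli inequality and Poincar\'e inequality}\label{SCacc}

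From now on $u$ is a fixed weak solution of \eqref{Sys}. Given $z_0\in\Omega_T$, $\varrho,\eps>0$, $l\in\R^N$ and $A\in\R^{Nn}$, we set
\begin{equation}\label{w}
\lambda=|A|+\eps,\qquad\tau=\frac\eps\lambda,\qquad
w(x,t)=\frac{u(x_0+\varrho x,\,t_0+\lambda^{2-p}\varrho^2t)-l-\varrho Ax}{\eps\varrho}.
\end{equation}

\begin{Def}\label{DefFlat}
The solution $u$ is \textbf{$\eps$-flat at $(z_0,\varrho)$ with slope $A$} if $\varrho^\gamma\le\eps\le1$, $Q^{(\lambda)}_\varrho(z_0)\subset\Omega_T$, and for some $l\in\R^N$
\begin{equation}\label{flat}
\fint_{Q_1}|w|^2+\tau^{q-2}|w|^q\,dz\le1.
\end{equation}
\end{Def}

Suppose that this holds and that $|A|\le M$. For $z=(x,t)\in Q_1$ write $Z=(x_0+\varrho x,t_0+\lambda^{2-p}\varrho^2t)$, and define the rescaled vector field and its frozen version by
\[
b(z,\xi)=\frac{a(Z,u(Z),A+\eps\xi)-a(z_0,l,A)}{\lambda^{p-2}\eps},\qquad
b^\circ(\xi)=\frac{a(z_0,l,A+\eps\xi)-a(z_0,l,A)}{\lambda^{p-2}\eps}.
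\]
Then
\[
\partial_tw=\Div F\quad\text{in }Q_1,\qquad\text{where }F=b(z,Dw)\in L^{p'}(Q_1).
\]
By \eqref{S1}, $b(z,\cdot)$ is monotone. Since $|A|+\eps|\xi|=\lambda(1-\tau+\tau|\xi|)$, inequalities \eqref{S1} and \eqref{S2} become
\begin{equation}\label{b1}
\big(b(z,\xi)-b(z,0)\big)\cdot\xi\ge c\,G_\tau(|\xi|),\qquad|b(z,\xi)-b(z,0)|\le Cg_\tau(|\xi|).
\end{equation}
Moreover, freezing the coefficients causes only a small error:
\begin{equation}\label{b2}
|b(z,\xi)-b^\circ(\xi)|\le C\eps\,(1+|w(z)|)^\sigma(1+|\xi|)^{p-1}.
\end{equation}
To see this, note that $\eps\le\lambda\le M+1$. So the parabolic distance from $Z$ to $z_0$ is at most $\varrho(1+\lambda^{1-p/2})\le C\varrho\,\eps^{1-q/2}$, while $|u(Z)-l|\le\varrho(M+|w|)$. As $\sigma\le\beta$ and $\varrho^\sigma\le\eps^q$, the minimum in \eqref{A4} is at most
\[
C\varrho^\sigma\eps^{\sigma(1-q/2)}(1+|w|)^\sigma\le C\eps^2(1+|w|)^\sigma.
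\]
Together with $|A+\eps\xi|\le\lambda(1+|\xi|)$ this gives \eqref{b2}.

\begin{Lem}[Caccioppoli inequality]\label{LemCacc}
If $u$ is $\eps$-flat at $(z_0,\varrho)$ with slope $A$ and $|A|\le M$, then
\[
\sup_{|t|<1/4}\int_{B_{1/2}}|w(x,t)|^2\,dx+\int_{Q_{1/2}}G_\tau(|Dw|)+|F|^{q'}\,dz\le C.
\]
\end{Lem}

\begin{proof}
We drop the index $\tau$ and put $W=1+|w|$. By \eqref{g3} and \eqref{flat},
\begin{equation}\label{W}
\int_{Q_1}W^2+G(W)\,dz\le C.
\end{equation}
Since $b^\circ(0)=0$ and $\sigma\le m-1$, estimate \eqref{b2} gives $|b(z,0)|\le Cg(W)$. Hence, by \eqref{b1},
\begin{equation}\label{F}
F\cdot Dw\ge c\,G(|Dw|)-Cg(W)|Dw|,\qquad|F|\le C\big(g(|Dw|)+g(W)\big).
\end{equation}
Take $\zeta\in C_0^\infty(Q_1,[0,1])$ with $\zeta=1$ on $Q_{1/2}$. Lemma \ref{LemEn} with $\phi=\zeta^q$ yields, for $|t_1|<1$,
\[
\frac12\int_{B_1\times\{t_1\}}\zeta^q|w|^2\,dx+c\int_{Q_1\cap\{t<t_1\}}\zeta^qG(|Dw|)\,dz\le C\int_{Q_1\cap\{t<t_1\}}W^2+G(W)+J\,dz,
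\]
where $J=\zeta^qg(W)|Dw|+\zeta^{q-1}g(|Dw|)W$. We estimate $J$ by \eqref{g1}, with a parameter $R\ge1$. Where $\zeta|Dw|\le RW$, we have $\zeta^{q-1}g(|Dw|)\le g(\zeta|Dw|)\le R^{q-1}g(W)$. Elsewhere $W\le\zeta|Dw|/R$ and $g(W)\le R^{1-m}g(|Dw|)$. In both cases
\[
J\le2R^{q-1}G(W)+2R^{1-m}\zeta^qG(|Dw|).
\]
The last term is integrable because $Dw\in L^p(Q_1)$, and for large $R$ it can be absorbed. Now \eqref{W} gives the bounds for $w$ and $Dw$. The bound for $F$ follows from \eqref{F} and \eqref{g2}.
\end{proof}

\begin{Lem}[Poincar\'e inequality]\label{LemPo}
Let $v\in L^p(-1,1;W^{1,p}(B_1))$ and $H\in L^{p'}(Q_1)$ satisfy $\partial_tv=\Div H$ and $(v)_{Q_1}=0$. Then
\begin{align}
\|v\|_{L^s(Q_1)}&\le C\big(\|Dv\|_{L^s(Q_1)}+\|H\|_{L^1(Q_1)}\big)\qquad\text{for }s\in\{p,\infty\},\label{P1}\\
\|v\|_{L^q(Q_{1/2})}&\le C\big(\|Dv\|_{L^p(Q_1)}+\|H\|_{L^{p'}(Q_1)}\big).\label{P2}
\end{align}
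\end{Lem}

\begin{proof}
Fix $\psi\in C_0^\infty(B_1)$ with $\int\psi=1$, and let $\bar v(t)=\int v(x,t)\psi(x)\,dx$. The Poincar\'e inequality on time slices gives $\|v-\bar v\|_{L^s}\le C\|Dv\|_{L^s}$. Since $\bar v'=-\int H\,D\psi\,dx$, the oscillation of $\bar v$ is at most $C\|H\|_{L^1}$. This bounds $\|v-\bar v(0)\|_{L^s}$. As $v$ has mean zero, $\|v\|_{L^s}\le2\|v-\bar v(0)\|_{L^s}$, and \eqref{P1} follows.

For $p\ge2$ this contains \eqref{P2}. Let $p<2$, and let $S$ be the sum of the two norms on the right of \eqref{P2}. By \eqref{P1} and Sobolev's inequality, $\|v(\cdot,t)\|_{L^2(B_1)}\le CS$ on a set of times of positive measure. Take a cut-off function $\phi=\phi(x)\ge0$ equal to $1$ on $B_{1/2}$. By Lemma \ref{LemEn} and \eqref{P1}, the total variation of $t\mapsto\int\phi|v|^2dx$ is at most $CS^2$. Thus $\int\phi|v|^2dx\le CS^2$ for all $t$.
\end{proof}

\section{The blow-up}\label{SBlow}

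\begin{Lem}\label{LemBlow}
Let $u$ be $\eps_k$-flat at $(z_k,\varrho_k)$ with slope $A_k$, where $|A_k|\le M$ and $\eps_k\to0$. Let $l_k,\lambda_k,\tau_k,w_k$ be as in Definition \ref{DefFlat}. Then there are $h\in L^\infty(Q_{1/4},\R^N)$, $P\in\R^{Nn}$ and $C_h<\infty$ such that
\begin{equation}\label{decay}
\big\|h-(h)_{Q_r}-Px\big\|_{L^\infty(Q_r)}\le C_h\,r^{1+\sigma}\qquad\text{for }0<r\le\tfrac14
\end{equation}
and, along a subsequence,
\begin{equation}\label{conv}
\int_{Q_{1/4}}|w_k-h|^2+\tau_k^{q-2}|w_k-h|^q\,dz\to0.
\end{equation}
\end{Lem}

\begin{proof}
Write $Q=Q_{1/2}$, and let $b_k,b_k^\circ,F_k$ be as in Section \ref{SCacc}. We pass to subsequences without relabeling.

\textbf{Step 1: Compactness.} We may assume that $\tau_k\to\tau\in[0,1]$. By Lemma \ref{LemCacc}, \eqref{g2} and Lemma \ref{LemCo} with $s=m$,
\[
w_k\to h\ \text{ in }L^2(Q)\text{ and a.e.},\qquad Dw_k\rightharpoonup Dh\ \text{ in }L^m(Q),\qquad F_k\rightharpoonup F\ \text{ in }L^{q'}(Q).
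\]
In particular $\partial_th=\Div F$. If $p>2$, then by \eqref{g2} Lemma \ref{LemCo} also applies to $\tau_k^{1-2/p}w_k$ with $s=p$, so
\begin{equation}\label{convp}
\tau_k^{1-2/p}w_k\to\tau^{1-2/p}h\quad\text{in }L^p(Q)\qquad\text{if }p>2.
\end{equation}
In the next two steps we show that $Dh$ and $F$ belong to $C^{\sigma,\sigma/2}_\loc(Q)$.

\textbf{Step 2: The case $\tau=0$.} Here $|A_k|/\lambda_k=1-\tau_k\to1$. By \eqref{A1} and \eqref{A2}, we may assume that $\mathcal A_k=\lambda_k^{2-p}D_\xi a(z_k,l_k,A_k)$ converges to some $\mathcal A$ with $\mathcal A\xi\cdot\xi\ge\nu|\xi|^2$. Fix $R\ge1$. For large $k$ and $|\xi|\le R$, all points of the segment from $A_k$ to $A_k+\eps_k\xi$ have norm between $\lambda_k/2$ and $2|A_k|$. So \eqref{A3} gives
\begin{align*}
|b_k^\circ(\xi)-\mathcal A_k\xi|
&\le R\lambda_k^{2-p}\int_0^1\big|D_\xi a(z_k,l_k,A_k+s\eps_k\xi)-D_\xi a(z_k,l_k,A_k)\big|\,ds\\
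&\le CR\,\omega_{2M}(2R^2\tau_k^2)\to0.
\end{align*}
In view of \eqref{b2}, $F_k-\mathcal ADw_k$ tends to zero uniformly on the sets $\{|w_k|+|Dw_k|\le R\}$, whose complements in $Q$ have measure at most $C/R$. Hence $F_k-\mathcal ADw_k\to0$ in measure. This sequence is bounded in $L^{\min\{m,q'\}}(Q)$, so it tends to zero in $L^1(Q)$. Thus $F=\mathcal ADh$, and $h$ is smooth by Lemma \ref{LemDF}(i).

\textbf{Step 3: The case $\tau>0$.} Here $\lambda_k=\eps_k/\tau_k\to0$. We may assume that $A_k/\lambda_k\to\bar A$ and $\tilde a(z_k,l_k)\to\Lambda\in[\nu,L]$. By \eqref{A5} and \eqref{b2}, for a.e.\ $z\in Q$ and all $\xi$,
\[
\lim_{k\to\infty}b_k(z,\xi)=\lim_{k\to\infty}b_k^\circ(\xi)=b_\infty(\xi):=\frac\Lambda\tau\Big(|\bar A+\tau\xi|^{p-2}(\bar A+\tau\xi)-|\bar A|^{p-2}\bar A\Big).
\]
By \eqref{A1} we also have $|b_k(z,\xi)|\le2L\tau_k^{-1}(1+|\xi|)^{p-1}$. Dominated convergence shows that
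\[
b_k(\cdot,\Xi)\to b_\infty(\Xi)\quad\text{in }L^{p'}(Q)\qquad\text{for every }\Xi\in L^p(Q,\R^{Nn}).
\]
Since $\tau>0$, inequality \eqref{g2} bounds $Dw_k$ in $L^p(Q)$, and so $F_k$ is bounded in $L^{p'}(Q)$. Their weak convergence therefore holds in these spaces. By Step 1, $w_k\to h$ in both $L^2(Q)$ and $L^p(Q)$. For $0\le\phi\in C_0^\infty(Q)$, Lemma \ref{LemEn}, applied to $w_k$ and to $h$, now gives
\begin{align*}
\int_Q\phi F_k\cdot Dw_k\,dz&=\int_Q\tfrac12\partial_t\phi\,|w_k|^2-F_k\cdot(w_k\otimes D\phi)\,dz\\
&\to\int_Q\tfrac12\partial_t\phi\,|h|^2-F\cdot(h\otimes D\phi)\,dz=\int_Q\phi F\cdot Dh\,dz.
\end{align*}
As $b_k(z,\cdot)$ is monotone, we obtain
\[
0\le\lim_{k\to\infty}\int_Q\phi\,\big(F_k-b_k(z,\Xi)\big)\cdot(Dw_k-\Xi)\,dz=\int_Q\phi\,\big(F-b_\infty(\Xi)\big)\cdot(Dh-\Xi)\,dz.
\]
Take $\Xi=Dh-s\Theta$ with arbitrary $\Theta\in L^p(Q,\R^{Nn})$, divide by $s>0$ and let $s\downarrow0$. It follows that $F=b_\infty(Dh)$. Thus $\bar Ax+\tau h$ solves the system in Lemma \ref{LemDF}(ii), and by Lemma \ref{LemEn} it lies in the required class. Hence $Dh\in C_\loc^{\alpha_0,\alpha_0/2}(Q)$. Since $b_\infty$ is locally H\"older continuous with exponent $m-1$, both $Dh$ and $F$ belong to $C_\loc^{\sigma,\sigma/2}(Q)$.

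\textbf{Step 4: Conclusion.} In either case put $P=Dh(0)$. Then $\partial_t(h-Px)=\Div(F-F(0))$, and $|Dh-P|+|F-F(0)|=O(r^\sigma)$ on $Q_r$ for $r\le\frac14$. Inequality \eqref{P1} with $s=\infty$, applied to $r^{-1}\big(h(rx,r^2t)-(h)_{Q_r}\big)-Px$, gives \eqref{decay}. In particular $h$ is bounded on $Q_{1/4}$. Now \eqref{conv} follows from the convergence in $L^2(Q)$ and \eqref{convp}.
\end{proof}

\section{Partial gradient regularity}\label{SMain}

\subsection{Improvement of flatness}

\begin{Lem}\label{LemImp}
For every $M\ge1$ there is $K\ge4$ with the following property. Let $u$ be $\eps$-flat at $(z_0,\varrho)$ with slope $A$, where $|A|\le M$ and $\eps\le1/K$. Then there are $\vartheta\in[\frac1K,\frac14]$ and $A'$ with $|A'-A|\le K\eps$ such that $u$ is $\vartheta^\gamma\eps$-flat at $(z_0,\vartheta\varrho)$ with slope $A'$.
\end{Lem}

\begin{proof}
Otherwise, for each integer $k\ge4$ there is a counterexample $(z_k,\varrho_k,\eps_k,A_k)$ with $K=k$. Lemma \ref{LemBlow} provides a subsequence together with $h$, $P$ and $C_h$. For a number $\vartheta\in(0,\frac14]$, to be chosen independently of $k$, put
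\[
A_k'=A_k+\eps_kP,\qquad\eps_k'=\vartheta^\gamma\eps_k,\qquad\lambda_k'=|A_k'|+\eps_k',\qquad\tau_k'=\frac{\eps_k'}{\lambda_k'},\qquad\mu_k=\frac{\lambda_k'}{\lambda_k}.
\]
With $R=1+|P|$ we have $\lambda_k'\le|A_k|+R\eps_k$ and $\lambda_k\le|A_k'|+R\eps_k$. Hence
\begin{equation}\label{mu}
\vartheta^\gamma/R\le\mu_k\le R,\qquad\tau_k'=\vartheta^\gamma\tau_k/\mu_k\le R\tau_k.
\end{equation}
Consequently, for all $k$,
\[
Q_\vartheta^{(\mu_k)}\subset Q_r,\qquad\text{where }r=R^{|p-2|/2}\,\vartheta^{1-\gamma(q-2)/2}.
\]
Since $\sigma=q\gamma<1$, we have
\[
(1+\sigma)\Big(1-\frac{\gamma(q-2)}2\Big)\ge1+\sigma-\gamma(q-2)=1+2\gamma.
\]
So we can fix $\vartheta$ so small that $r\le\frac14$ and $C_hr^{1+\sigma}\le\frac12\vartheta^{1+\gamma}$.

Let $l_k'=l_k+\eps_k\varrho_k(h)_{Q_r}$, and let $w_k'$ be the function \eqref{w} formed with $z_k,\vartheta\varrho_k,\eps_k',l_k',A_k'$. Writing $(y,s)=(\vartheta x,\mu_k^{2-p}\vartheta^2t)\in Q_\vartheta^{(\mu_k)}$ for $(x,t)\in Q_1$, we find
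\[
w_k'(x,t)=\frac{h(y,s)-(h)_{Q_r}-Py}{\vartheta^{1+\gamma}}+e_k(x,t),\qquad e_k(x,t)=\frac{(w_k-h)(y,s)}{\vartheta^{1+\gamma}}.
\]
By \eqref{decay}, the first summand is bounded by $\frac12$. By \eqref{conv} and \eqref{mu}, $\int_{Q_1}|e_k|^2+(\tau_k')^{q-2}|e_k|^q\,dz\to0$. Minkowski's inequality and $\tau_k'\le1$ give
\[
\limsup_{k\to\infty}\fint_{Q_1}|w_k'|^2+(\tau_k')^{q-2}|w_k'|^q\,dz\le2^{-2}+2^{-q}<1.
\]
Furthermore $(\vartheta\varrho_k)^\gamma\le\eps_k'\le1$ and $Q^{(\lambda_k')}_{\vartheta\varrho_k}(z_k)\subset Q^{(\lambda_k)}_{\varrho_k}(z_k)\subset\Omega_T$. Thus, for large $k$, the solution is $\eps_k'$-flat at $(z_k,\vartheta\varrho_k)$ with slope $A_k'$. This is a contradiction once $k\ge\max\{|P|,1/\vartheta\}$.
\end{proof}

\subsection{The initial scale}

\begin{Lem}\label{LemStart}
Let $z_0\in\Omega_T\setminus(\Sigma_1\cup\Sigma_2)$. Then there is $A\in\R^{Nn}$ with the following property. For every $\eps\in(0,1]$ there are $\varrho>0$ and an open neighborhood $U$ of $z_0$ such that $u$ is $\eps$-flat at $(z,\varrho)$ with slope $A$ for all $z\in U$.
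\end{Lem}

\begin{proof}
Choose $r_k\downarrow0$ such that $\Phi_1(u;z_0,r_k)\to0$ and $(Du)_{z_0;r_k}$ converges to some $A$. For $(x,t)\in Q_1$ put $Z_k=(x_0+r_kx,t_0+r_k^2t)$ and
\[
l_k=(u)_{Q_{r_k}(z_0)},\qquad v_k=\frac{u(Z_k)-l_k}{r_k},\qquad H_k=a(Z_k,l_k+r_kv_k,Dv_k)-a(z_0,l_k,A).
\]
Then $\partial_tv_k=\Div H_k$, and $Dv_k\to A$ in $L^p(Q_1)$ by \eqref{g4}. By \eqref{A1}, $H_k$ is bounded in $L^{p'}(Q_1)$, so $v_k$ is bounded in $L^p(Q_1)$ by \eqref{P1}. In particular $r_kv_k\to0$ in measure. From \eqref{S2} and \eqref{A4} we get
\[
|H_k|\le C(|A|+|Dv_k-A|)^{p-2}|Dv_k-A|+L|A|^{p-1}\min\big\{(2r_k)^\beta+|r_kv_k|^\beta,1\big\}.
\]
Hence $H_k\to0$ in $L^{p'}(Q_1)$, and \eqref{P2} shows that $v_k-Ax\to0$ in $L^q(Q_{1/2})$.

Given $\eps$, let $\lambda=|A|+\eps$ and fix $\theta>0$ with $Q_\theta^{(\lambda)}\subset Q_{1/2}$. The function \eqref{w} formed with $z_0,\theta r_k,\eps,l_k,A$ equals
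\[
(\eps\theta)^{-1}\big(v_k(\theta x,\lambda^{2-p}\theta^2t)-\theta Ax\big),
\]
and it tends to zero in $L^q(Q_1)$. Fix $k$ so large that $\varrho=\theta r_k$ satisfies $\varrho^\gamma\le\eps$ and $Q_\varrho^{(\lambda)}(z_0)\Subset\Omega_T$, and that \eqref{flat} holds strictly. By Lemma \ref{LemEn} we have $u\in L^q_\loc(\Omega_T)$. Translations are continuous in $L^q$, so these properties persist for all centers near $z_0$.
\end{proof}

\subsection{Proof of Theorems \ref{Theo1} and \ref{Theo2}}

Let $z_0\in\Omega_T\setminus(\Sigma_1\cup\Sigma_2)$, and let $A_0$ be the slope from Lemma \ref{LemStart}. Put $M=|A_0|+1$, take $K$ from Lemma \ref{LemImp}, and set $\eps_0=(1-4^{-\gamma})/K$. For $\eps=\eps_0$, Lemma \ref{LemStart} gives a radius $\varrho_0$ and a neighborhood $U$ of $z_0$. Below, constants may also depend on $K$ and $\varrho_0$, but not on $z\in U$ or $j$.

\textbf{Step 1: Iteration.} Fix $z\in U$. Repeated use of Lemma \ref{LemImp} yields $\varrho_j,\eps_j,A_j$ such that $u$ is $\eps_j$-flat at $(z,\varrho_j)$ with slope $A_j$, and
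\[
\frac1K\le\frac{\varrho_{j+1}}{\varrho_j}\le\frac14,\qquad\eps_j=\eps_0\Big(\frac{\varrho_j}{\varrho_0}\Big)^\gamma,\qquad|A_{j+1}-A_j|\le K\eps_j.
\]
The lemma applies at every step, because $|A_j|\le|A_0|+K\eps_0\sum_{i\ge0}4^{-\gamma i}=M$. With $\lambda_j=|A_j|+\eps_j$, Lemma \ref{LemCacc} gives, in the original variables,
\begin{equation}\label{en}
\int_{Q^{(\lambda_j)}_{\varrho_j/2}(z)}\big(|A_j|+|Du-A_j|\big)^{p-2}|Du-A_j|^2\le C\eps_j^2\varrho_j^{n+2}.
\end{equation}
Indeed, the integrand equals $\lambda_j^{p-2}\eps_j^2G_{\tau_j}(|Dw_j|)$, and the Jacobian is $\lambda_j^{2-p}\varrho_j^{n+2}$.

\textbf{Step 2: Return to standard cylinders.} Since $\lambda_j^{2-p}=\lambda_j^{2-m}\lambda_j^{2-q}\ge\eps_j^{2-m}(M+1)^{2-q}$, the cylinder in \eqref{en} contains $Q_{r_j}(z)$, where
\[
r_j=\tfrac12(M+1)^{1-q/2}\,\eps_j^{1-m/2}\varrho_j.
\]
So the mean of the integrand in \eqref{en} over $Q_{r_j}(z)$ is at most $C\eps_j^d$, with
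\[
d=2-(n+2)\Big(1-\frac m2\Big)=\frac{(n+2)m-2n}2\in(0,2].
\]
H\"older's inequality and \eqref{g4} with $\delta=\eps_j^{d/q}$ give
\[
\fint_{Q_{r_j}(z)}|Du-A_j|\le C\eps_j^{d/q}.
\]
From $\varrho_j\le\eps_j\le1$ we get $r_j\ge c\varrho_j^2$, and hence $\eps_j\le Cr_j^{\gamma/2}$. Moreover $K^{-2}\le r_{j+1}/r_j\le\frac14$, and $r_0$ does not depend on $z$. For $0<r\le r_0$ choose $j$ with $r_{j+1}<r\le r_j$. Then $\fint_{Q_r(z)}|Du-A_j|\le Cr^\alpha$, where
\begin{equation}\label{alpha}
\alpha=\frac{\gamma d}{2q}=\frac{(m-1)\big((n+2)m-2n\big)}{4q^2}\min\{\alpha_0,\beta\}\in(0,\beta).
\end{equation}
By Lemma \ref{LemCa}, $Du\in C_\loc^{\alpha,\alpha/2}(U)$.

\textbf{Step 3: The regular set.} Let $Q_0$ be the union of all these neighborhoods $U$. Then $Q_0$ is open, $Du\in C^{\alpha,\alpha/2}_\loc(Q_0)$, and $\Omega_T\setminus Q_0\subset\Sigma_1\cup\Sigma_2$. By Lebesgue's differentiation theorem for parabolic cylinders, $\fint_{Q_\varrho(z_0)}|Du-Du(z_0)|^p\,dz\to0$ as $\varrho\downarrow0$ for almost every $z_0$. At such a point the means $(Du)_{z_0;\varrho}$ converge and $\Phi_1(u;z_0,\varrho)\to0$. Hence $|\Sigma_1\cup\Sigma_2|=0$, and both theorems are proved.\qed

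\begin{remark}\label{RemPt}
Theorem \ref{Theo1} remains true if $\eta(\delta)$ in \eqref{A5} is allowed to depend on $(z,u)$. By \eqref{A4} and the H\"older continuity of $\tilde a$, it can then be chosen uniformly on bounded sets. Condition \eqref{A5} was used only at the points $(z_k,l_k)$ in Step 3 of the proof of Lemma \ref{LemBlow}. So Lemmas \ref{LemBlow} and \ref{LemImp} hold if the centers and the vectors $l$ are also bounded by $M$. The formula for $l_k'$ allows us to add $|l'-l|\le K\eps$ to the conclusion of Lemma \ref{LemImp}. Now start from a point $z_0$ that is also a Lebesgue point of $u$, so that $l_k\to u(z_0)$ in Lemma \ref{LemStart}, and iterate with $M=|A_0|+|z_0|+|u(z_0)|+2$.
\end{remark}

\end{document}
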